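# Higher Capelli Identities for the Orthogonal and Symplectic Groups

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This article extends the higher Capelli identities from the general linear group to the orthogonal and symplectic groups, for all Young diagrams. Let $\mathcal P$ be the ring of polynomials in the variables $x_{ia}$, where $1\le i\le N$ and $1\le a\le M$. Write $\partial_{ia}$ for the partial derivatives. A diagram $\lambda$ with $n$ boxes determines a character $\chi_\lambda$ of the symmetric group $S_n$ and the operator

$$
C_\lambda=\sum_{\sigma\in S_n}\ \sum_{i_1,\dots,i_n}\ \sum_{a_1,\dots,a_n}\frac{\chi_\lambda(\sigma)}{n!}\,x_{i_1a_1}\cdots x_{i_na_n}\,\partial_{i_{\sigma(1)}a_1}\cdots\partial_{i_{\sigma(n)}a_n}. \tag{1.1}
$$

Nazarov [N1, Theorem 5.3] and Okounkov [O1] found a central element of $\mathrm U(\mathfrak{gl}_N)$ acting as $C_\lambda$. It is the trace of the product of a Young idempotent and $n$ matrices of generators, shifted by the contents of $\lambda$. These elements are called quantum immanants, and their eigenvalues are factorial Schur polynomials.

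Now let $G$ be $O_N$ or $Sp_N$ over $\mathbb C$, and put $\theta=1$ or $\theta=-1$ respectively. Let $\mathfrak g$ be the Lie algebra of $G$, let $r=[N/2]$, and let $\mathrm Z(\mathfrak g)$ be the ring of $G$-invariants in $\mathrm U(\mathfrak g)$. Put $\varepsilon=0,\frac12,1$ for $\mathfrak g=\mathfrak{so}_{2r},\mathfrak{so}_{2r+1},\mathfrak{sp}_{2r}$. Okounkov and Olshanski [OO] defined the analogues of quantum immanants for $\mathfrak g$. They form a basis $\mathbb T_\mu$ of $\mathrm Z(\mathfrak g)$, labelled by the diagrams $\mu$ with at most $r$ rows. The eigenvalue of $\mathbb T_\mu$ in the irreducible module $V_\nu$ of highest weight $\nu$ is the factorial Schur polynomial

$$
s_\mu\bigl(l_1^2,\dots,l_r^2\mid \varepsilon^2,(\varepsilon+1)^2,\dots\bigr),\qquad l_i=\nu_i+r-i+\varepsilon. \tag{1.2}
$$

When $\mu$ is one row or one column, Molev and Nazarov [MN] found product formulas for $\mathbb T_\mu$ and related them to Capelli identities. The extension to arbitrary $\mu$ is stated as an open problem in the introduction of [OO]. That paper has an expression for $\mathbb T_\mu$ through a special symmetrization map, which is of a different nature. Nazarov [N2] generalized the construction of [MN] to all diagrams, but obtained other central elements, and noted that a product formula for $\mathbb T_\mu$ was unknown. The later formulas of this kind known to us are of one-row or one-column type; see [I, IMR] and, for the orthosymplectic superalgebras, [MNR]. Here we give a formula for every $\mu$ and every $N$.

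Let $V=\mathbb C^N$. Let $F\in\operatorname{End}V\otimes\mathrm U(\mathfrak g)$ be the matrix of generators, and let $Q$ be the contraction operator on $V\otimes V$; see Section 2. Take a standard tableau $\Lambda$ with $n$ boxes. Let $c_q$ be the content (column number minus row number) of the box holding $q$. Let $E_\Lambda$ be the corresponding Young idempotent, acting on $V^{\otimes n}$. For a parameter $u$ put

$$
S_\Lambda(u)=\varphi_\Lambda(u)\,\overrightarrow{\prod_{1\le q\le n}}\Biggl(\ \overrightarrow{\prod_{p<q}}\Bigl(1-\frac{Q_{pq}}{2u+c_p+c_q+\theta}\Bigr)\cdot(F_q+u+c_q)\Biggr)\cdot E_\Lambda. \tag{1.3}
$$

Subscripts indicate tensor factors, and indices increase from left to right. The scalar factor is

$$
\varphi_\Lambda(u)=\prod_q\frac{2u+2c_q+\theta}{(2u+2c_q)(2u+c_q+\theta)}\ \prod_{p<q}\frac{(2u+c_p+c_q+\theta)^2}{(2u+c_p+c_q+\theta)^2-1}. \tag{1.4}
$$

Let $\mu$ be any diagram with $m$ boxes, and let $\kappa(\sigma)$ be the number of cycles of a permutation $\sigma$. Define an operator on $V^{\otimes 2m}$ and a polynomial by

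$$
B_\mu=\frac{(-1)^m}{m!}\sum_{\sigma\in S_m}\frac{\chi_\mu(\sigma)}{2^{\kappa(\sigma)}}\ \sigma\,Q_{1,m+1}\cdots Q_{m,2m},\qquad h_\mu(u)=\prod_{c}(2u+2c)(2u+2c+\theta). \tag{1.5}
$$

Here $\sigma$ permutes the first $m$ tensor factors, and $c$ runs through the contents of all boxes of $\mu$. Summing over the standard tableaux with $2m$ boxes, put

$$
T_\mu(u)=h_\mu(u)\sum_\Lambda\operatorname{tr}\bigl(B_\mu\,S_\Lambda(u)\bigr). \tag{1.6}
$$

Theorem 4.1 says that $T_\mu(u)$ is a polynomial in $u$ and that

$$
\mathbb T_\mu=T_\mu(N/2-\theta). \tag{1.7}
$$

For example, $T_{(1)}(u)=\frac12\operatorname{tr}F^2-\frac N2u\,(u+\theta-\frac N2)$. The formula (1.6) also applies to the orthosymplectic superalgebras (Corollary 4.5).

The same products give the Capelli identities. The group $G$ forms a dual pair with $G'=Sp_{2M}$ or $G'=O_{2M}$, which acts on the differential operators in $\mathcal P$. Let $\natural$ be the projection onto the $G'$-invariant operators, and let $\gamma$ be the action of $\mathrm U(\mathfrak g)$ in $\mathcal P$. If $\Lambda$ has shape $\lambda$ with at most $M$ rows, then

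$$
C_\lambda^{\,\natural}=(-1)^n(M+c_1)\cdots(M+c_n)\cdot\gamma\bigl(\operatorname{tr}S_\Lambda(M)\bigr). \tag{1.8}
$$

Theorem 5.1 proves this already before the trace is taken. Theorem 5.2 expresses a natural basis of the $G\times G'$-invariant operators through the elements (1.6). With [N1, O1], this covers both kinds of complex irreducible reductive dual pairs.

Products such as (1.3) arise by fusion from the reflection equation for the twisted Yangian, and we take their form from [MN, N2]. We depart from [N2] in two ways: the contents enter the spectral parameters with the opposite sign, and the trace is taken against $B_\mu$. At $u=N/2-\theta$ the factors containing $Q$ are those of the traceless symmetrizers of [N3]. The new tool is Theorem 3.1, which evaluates (1.3), as a differential operator on $G$, on the function $\det(1-g)^{-u}$. It is an analogue of the classical Cayley identity; cf. [CSS]. The use of Jucys–Murphy elements goes back to [O2]. For character expansions of powers of $\det(1-g)$, compare [Ne].

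Unlike its general linear prototype, (1.6) is a sum over tableaux, and we do not reduce it to one term. Individual terms may have poles at $u=N/2-\theta$; these disappear in (1.6).

## §2. The ordered products

The group $G$ preserves a non-degenerate form on $V$ with $\langle v,w\rangle=\theta\langle w,v\rangle$. Let $A^t$ be the adjoint of $A\in\operatorname{End}V$, so that $\mathfrak g=\{A: A^t=-A\}$. With the matrix units $E_{ij}$, put $F_{ij}=E_{ij}-E_{ij}^{\,t}\in\mathfrak g$ and

$$
P=\sum_{i,j}E_{ij}\otimes E_{ji},\qquad Q=\sum_{i,j}E_{ij}\otimes E_{ji}^{\,t},\qquad F=\sum_{i,j}E_{ij}\otimes F_{ji}.
$$

Thus $F$ acts on $V\otimes V$ as $P-Q$. We write $t_q$ and $\operatorname{tr}_q$ for the adjoint and the trace in the $q$-th tensor factor. The symbol $\operatorname{tr}$ means the trace over all factors $\operatorname{End}V$. We have

$$
P^{t_1}=P^{t_2}=Q,\quad PA_1=A_2P,\quad QA_1^{\,t}=QA_2,\quad \operatorname{tr}_2Q=1,\quad F^{t_1}=-F. \tag{2.1}
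$$

Let $J_q=P_{1q}+\dots+P_{q-1,q}$ be the Jucys–Murphy operators on $V^{\otimes n}$. For a standard tableau $\Lambda$ with $n$ boxes, let $\Lambda'$ be the result of deleting the entry $n$. The following facts are standard [J, O2]:

$$
\sum_\Lambda E_\Lambda=1,\qquad E_{\Lambda'}E_\Lambda=E_\Lambda,\qquad J_qE_\Lambda=c_qE_\Lambda,\qquad \prod_{q}(z+J_q)=\sum_{\sigma\in S_n}z^{\kappa(\sigma)}\sigma. \tag{2.2}
$$

We also use [N1, Proposition 2.12], in the form given in [N2, Proposition 1.7]:

$$
\overrightarrow{\prod_{p<n}}\Bigl(1+\frac{P_{pn}}{z+c_p}\Bigr)\cdot E_{\Lambda'}=\Bigl(1+\frac{J_n}{z}\Bigr)E_{\Lambda'}. \tag{2.3}
$$

Put $\Xi(z)=\bigl((z+J_n)^{-1}\bigr)^{t_n}$. Like $J_n$, this operator commutes with $S_{n-1}$. For the empty tableau we set $S_\Lambda(u)=1$.

**Proposition 2.1.** *With $c=c_n$ we have*

$$
S_\Lambda(u)=\frac{2u+2c+\theta}{2u+2c}\cdot S_{\Lambda'}(u)\ \Xi(2u+c+\theta)\,(F_n+u+c)\,E_\Lambda.
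$$

*Proof.* Multiply (2.3) on the left by the inverse of the ordered product, and on the right by $(z+J_n)^{-1}$. Then apply $t_n$. This map takes $P_{pn}$ to $Q_{pn}$ and reverses the order of the factors with distinct $p$. We get

$$
\Xi(z)E_{\Lambda'}=\frac1z\prod_{p<n}\frac{(z+c_p)^2}{(z+c_p)^2-1}\cdot\overrightarrow{\prod_{p<n}}\Bigl(1-\frac{Q_{pn}}{z+c_p}\Bigr)\cdot E_{\Lambda'}.
$$

The idempotent $E_{\Lambda'}$ at the end of $S_{\Lambda'}(u)$ commutes with $\Xi(z)$ and $F_n$, and is absorbed by $E_\Lambda$. Set $z=2u+c+\theta$ and compare with (1.3) and (1.4). $\square$

**Proposition 2.2.** *The rational function $T_\mu(u)$ takes values in $\mathrm Z(\mathfrak g)$.*

*Proof.* The adjoint action of $g\in G$ on the entries of $F$ replaces $F$ by $g^{-1}Fg$. All other operators in (1.3) and (1.5) commute with $g^{\otimes2m}$. So the trace is unchanged. $\square$

The image of $B_\mu$ consists of $G$-invariant tensors. Hence only shapes with even rows (for $\theta=1$) or even columns (for $\theta=-1$) contribute to (1.6).

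## §3. A Cayley identity on the group

Let $\mathcal R$ be the ring of polynomial functions on the affine space

$$
\{Y\in\operatorname{End}V:\ Y+Y^t=1\}.
$$

The invertible elements of this space are dense in it. They are exactly the operators $Y=(1-g)^{-1}$, where $g\in G$ and $\det(1-g)\ne0$.

The algebra $\mathrm U(\mathfrak g)$ acts from the right on functions on $G$, an element $A\in\mathfrak g$ acting as differentiation along the curve $e^{sA}g$. The derivative of $Y$ along this curve is $YA(Y-1)$. The logarithmic derivative of $\det(1-g)^{-u}$ is $u\operatorname{tr}(AY)$, since $\operatorname{tr}A=0$. So the action on the functions $\det(1-g)^{-u}f(Y)$ makes $\mathcal R\otimes\mathbb C(u)$ a right $\mathrm U(\mathfrak g)$-module, with

$$
f\cdot A=\delta_Af+u\operatorname{tr}(AY)\,f,\qquad \delta_AY=YA(Y-1). \tag{3.1}
$$

Here $\delta_A$ is a derivation. Matrices over $\mathrm U(\mathfrak g)$ then act on matrices over $\mathcal R\otimes\mathbb C(u)$ by the rule of matrix multiplication.

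**Theorem 3.1.** *For every standard tableau $\Lambda$ with $n$ boxes,*

$$
1\cdot S_\Lambda(u)=Y_1\cdots Y_n\,E_\Lambda.
$$

The proof rests on two propositions. In both we write $\mathbf Y=Y_1\cdots Y_{n-1}$, regarded as an operator on $V^{\otimes n}$.

**Proposition 3.2.** *We have*

$$
\mathbf Y\cdot F_n=\mathbf YY_n\,(2u+J_n)+\mathbf Y\,J_n^{\,t_n}\,Y_n-\mathbf Y\,(u+J_n).
$$

*Proof.* Since $\sum_{i,j}E_{ij}\operatorname{tr}(F_{ji}Y)=Y-Y^t=2Y-1$, the second term of (3.1) contributes $u\mathbf Y(2Y_n-1)$. The derivations replace the factor $Y_p$ of $\mathbf Y$ by

$$
Y_p(P_{pn}-Q_{pn})(Y_p-1)=Y_p(Y_n-1)P_{pn}+Y_pQ_{pn}Y_n.
$$

Here we used (2.1) and $Y_p-1=-Y_p^{\,t}$. The other factors of $\mathbf Y$ commute with this expression. Now sum over $p<n$. $\square$

**Proposition 3.3.** *Put $c=c_n$ and $z=2u+c+\theta$. Then*

$$
\mathbf Y\cdot\Xi(z)\,(F_n+u+c)\,E_\Lambda=\frac{2u+2c}{2u+2c+\theta}\ \mathbf YY_nE_\Lambda.
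$$

*Proof.* Define linear maps of the space $\operatorname{End}V^{\otimes n}$ by

$$
\xi(Z)=ZJ_n,\qquad \omega(Z)=\theta Z^{t_n},\qquad e(Z)=ZE_\Lambda,\qquad \xi'=\omega\xi\omega,\qquad \eta=\xi'+\omega.
$$

Then $\omega^2=1$ and $e\xi=c\,e$. For $\alpha\in\operatorname{End}V^{\otimes(n-1)}$ and $\beta\in\operatorname{End}V$ we have

$$
\xi'(\alpha\otimes\beta)=\alpha\,J_n^{\,t_n}\beta_n,\qquad (z+\xi')^{-1}(\alpha\otimes\beta)=\alpha\,\Xi(z)\,\beta_n. \tag{3.2}
$$

The map $\eta$ commutes with $e$. To see this, identify $Z$ with the multilinear form

$$
\langle v_1\otimes\dots\otimes v_n,\ Z(w_1\otimes\dots\otimes w_n)\rangle.
$$

Then $\omega$ exchanges the arguments $v_n$ and $w_n$, while $\xi$ is the sum over $p<n$ of the exchanges of $w_p$ and $w_n$. So $\eta$ is the sum over all $p\le n$ of the exchanges of $w_p$ and $v_n$. It therefore commutes with all permutations of $w_1,\dots,w_n$, and hence with $e$.

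Put $\Phi=\mathbf Y\cdot F_n$. We have

$$
\omega(\mathbf Y)=\theta\mathbf Y,\qquad \omega(\Phi)=-\theta\Phi,\qquad \omega(\mathbf YY_n)=\theta(\mathbf Y-\mathbf YY_n). \tag{3.3}
$$

By (3.2), Proposition 3.2 says that $(2u+\xi+\xi')(\mathbf YY_n)=\Phi+(u+\xi)\mathbf Y$. Add the last equality of (3.3) and apply $e$. This gives

$$
(z+\eta)\,e(\mathbf YY_n)=e\bigl(\Phi+(u+c+\theta)\mathbf Y\bigr). \tag{3.4}
$$

On the other hand, $\omega\xi'=\xi\omega$ implies

$$
(z+\eta)\,e\,(z+\xi')^{-1}=e\bigl(1+\omega(z+\xi')^{-1}\bigr)=e\bigl(1+(z+\xi)^{-1}\omega\bigr)=e\Bigl(1+\frac{\omega}{2u+2c+\theta}\Bigr).
$$

Apply this to $\Phi+(u+c)\mathbf Y$. By (3.3) the result is

$$
\frac{2u+2c}{2u+2c+\theta}\ e\bigl(\Phi+(u+c+\theta)\mathbf Y\bigr).
$$

Compare with (3.4) and cancel $z+\eta$, which is invertible over $\mathbb C(u)$. We obtain

$$
e\,(z+\xi')^{-1}\bigl(\Phi+(u+c)\mathbf Y\bigr)=\frac{2u+2c}{2u+2c+\theta}\ e(\mathbf YY_n).
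$$

By (3.2) this is the required equality. $\square$

*Proof of Theorem 3.1.* By induction, $1\cdot S_{\Lambda'}(u)=\mathbf YE_{\Lambda'}$. Substitute this in Proposition 2.1, move $E_{\Lambda'}$ to the right where $E_\Lambda$ absorbs it, and apply Proposition 3.3. $\square$

Let $Z$ be a matrix with commuting entries. We denote by $s_\mu[Z]$ the result of replacing each power sum $p_k$ by $\frac12\operatorname{tr}Z^k$ in the Schur function $s_\mu$.

**Corollary 3.4.** *We have $1\cdot T_\mu(u)=h_\mu(u)\,s_\mu[Y^2-Y]$.*

*Proof.* By Theorem 3.1 and (2.2), the left hand side is $h_\mu(u)\operatorname{tr}(B_\mu Y_1\cdots Y_{2m})$. By (2.1),

$$
\operatorname{tr}_2(Q\,Y_1Y_2)=Y^tY=Y-Y^2.
$$

The trace of $\sigma Z_1\cdots Z_m$ is the product of $\operatorname{tr}Z^k$ over the cycle lengths $k$ of $\sigma$. The corollary now follows from (1.5) and the Frobenius formula for $s_\mu$. $\square$

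## §4. The eigenvalue theorem

For a sequence $a=(a_1,a_2,\dots)$ write $(x|a)^d=(x-a_1)\cdots(x-a_d)$. The factorial Schur polynomial is

$$
s_\mu(x_1,\dots,x_r\mid a)=\det\bigl[(x_i|a)^{\mu_j+r-j}\bigr]\Big/\prod_{i<j}(x_i-x_j).
$$

When $\mu$ has more than $r$ rows, we take it to be zero and put $\mathbb T_\mu=0$. Expanding the determinant along its last row gives the stability property

$$
s_\mu(x_1,\dots,x_r,a_0\mid a_0,a_1,a_2,\dots)=s_\mu(x_1,\dots,x_r\mid a_1,a_2,\dots). \tag{4.1}
$$

An element of $\mathrm Z(\mathfrak g)$ is determined by its eigenvalues in the modules $V_\nu$, where $\nu$ runs through the partitions with at most $r$ parts.

**Theorem 4.1.** *For every $\mu$ and every $N$, the function $T_\mu(u)$ is a polynomial in $u$, and $T_\mu(N/2-\theta)=\mathbb T_\mu$.*

We treat even $N$ first, and then interpolate in $N$.

**Proposition 4.2.** *Let $N=2r$. The eigenvalue of $T_\mu(u)$ in $V_\nu$ is*

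$$
s_\mu(l_1^2,\dots,l_r^2\mid a),\qquad a_j=(u-\varepsilon-r+j)^2.
$$

*Proof.* Both sides are rational in $u$, so we may take $u=-k$ with $k$ a large integer. Let $g$ run through the identity component of $G$. Write its eigenvalues as $z_1^{\pm1},\dots,z_r^{\pm1}$ and put $y_i=2-z_i-z_i^{-1}$. Then $\det(1-g)=y_1\cdots y_r$. The eigenvalues of $Y^2-Y$ are the numbers $-1/y_i$, each taken twice. Consider the regular class function

$$
f_\mu(g)=(y_1\cdots y_r)^k\,s_\mu(1/y_1,\dots,1/y_r).
$$

By Corollary 3.4, the differential operator $T_\mu(u)$ takes $f_\varnothing$ to $(-1)^mh_\mu(u)f_\mu$. It multiplies every irreducible character by the corresponding eigenvalue. Let $f_\mu(\nu)$ be the coefficient of the character of $V_\nu$ in $f_\mu$. Provided that $f_\varnothing(\nu)\neq0$, the eigenvalue in $V_\nu$ is therefore

$$
(-1)^mh_\mu(u)\,f_\mu(\nu)/f_\varnothing(\nu). \tag{4.2}
$$

If $\mu$ has more than $r$ rows, then $f_\mu=0$. Otherwise put $d_j=\mu_j+r-j$. Up to sign, the Weyl denominator is $\prod_i(z_i-z_i^{-1})^\varepsilon\det[y_i^{\,j-1}]$. So, up to a sign independent of $\mu$, the number $f_\mu(\nu)$ is the coefficient of $z_1^{l_1}\cdots z_r^{l_r}$ in

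$$
\det\bigl[(z_i-z_i^{-1})^\varepsilon\,y_i^{\,k+r-1-d_j}\bigr].
$$

Here $\varepsilon$ is $0$ or $1$. By the binomial theorem, the coefficient of $z^l$ in $(z-z^{-1})^\varepsilon(2-z-z^{-1})^d$ is $(-1)^l(-2l)^\varepsilon\beta(d,l)$, where

$$
\beta(d,l)=\frac{(2d+\varepsilon)!}{(d+\varepsilon+l)!\,(d+\varepsilon-l)!},\qquad \frac{\beta(d-1,l)}{\beta(d,l)}=\frac{(d+\varepsilon)^2-l^2}{(2d+\varepsilon)(2d+\varepsilon-1)}.
$$

For $d=k+r-j$ the last fraction equals $(a_j-l^2)/b_j$, where $b_{r+c}=(2u+2c)(2u+2c+\theta)$. Hence

$$
\beta(k+r-1-d_j,\,l_i)=\beta(k+r-1,\,l_i)\,\frac{(-1)^{d_j}\,(l_i^2|a)^{d_j}}{b_1\cdots b_{d_j}}.
$$

Moreover, $\prod_j b_{r-j+1}\cdots b_{d_j}=h_\mu(u)$. So $f_\mu(\nu)$ equals $(-1)^mh_\mu(u)^{-1}\det[(l_i^2|a)^{d_j}]$ times a non-zero factor independent of $\mu$. For $\mu=\varnothing$ this determinant is the Vandermonde determinant of the distinct numbers $l_i^2$. Thus $f_\varnothing(\nu)\ne0$, and (4.2) has the stated value. $\square$

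At $u=r-\theta$ we have $a_j=(\varepsilon+j-1)^2$. This proves Theorem 4.1 for even $N$, and so for all symplectic groups.

**Proposition 4.3.** *Let $\theta=1$ and let $\nu$ be a partition of $d$. There is a polynomial $t(u,N)$ such that, for every $N$, the element $T_\mu(u)$ acts as the scalar $t(u,N)$ on the traceless tensors of symmetry type $\nu$ in $V^{\otimes d}$. If $\nu$ has at most $k$ parts, then*

$$
t(\tfrac N2-1,N)=s_\mu\bigl((\nu_1+\tfrac N2-1)^2,\dots,(\nu_k+\tfrac N2-k)^2\ \big|\ (\tfrac N2-k)^2,(\tfrac N2-k+1)^2,\dots\bigr). \tag{4.3}
$$

*Proof.* On $V^{\otimes 2m}\otimes V^{\otimes d}$ each $F_q$ acts as a sum of operators $P-Q$. Products and partial traces of the operators $P$ and $Q$ are computed by composing Brauer diagrams, each closed loop giving a factor $N$. So $T_\mu(u)$ acts on $V^{\otimes d}$ as a combination of Brauer diagrams, with coefficients in $\mathbb C(u)[N]$ that do not otherwise depend on $N$.

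The diagrams which are not permutations kill the traceless tensors. Hence $T_\mu(u)$ acts on these tensors as an element of the group ring of $S_d$ over $\mathbb C(u)[N]$. This element is central, because $\mathrm U(\mathfrak g)$ commutes with $S_d$ and $\mathbb CS_d$ acts faithfully on the traceless tensors for large $N$. On type $\nu$ it therefore acts as a scalar $t(u,N)\in\mathbb C(u)[N]$.

For large $N$ the traceless tensors of type $\nu$ form a multiple of $V_\nu$ [W, Chapter V]. By Proposition 4.2, $t(u,N)$ is a polynomial in $u$ for all large even $N$. Lagrange interpolation in $N$ gives $t\in\mathbb C[u,N]$. By (4.1) the right hand side of (4.3) does not depend on $k$. For large even $N$ we may take $k=N/2$, and then (4.3) follows from Proposition 4.2. Both sides are polynomials in $N$, so they are equal identically. $\square$

*Proof of Theorem 4.1 for $N=2r+1$.* Every $V_\nu$ occurs in the traceless tensors of type $\nu$. By Proposition 4.3 all these eigenvalues of $T_\mu(u)$ are polynomials in $u$, so $T_\mu(u)$ is a polynomial. With $k=r$ the right hand side of (4.3) is (1.2). $\square$

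The degree of $T_\mu(u)$ in $\mathrm U(\mathfrak g)$ is at most $2m$. We will need its leading term.

**Proposition 4.4.** *For every $u$, the image of $T_\mu(u)$ in $\mathrm S^{2m}(\mathfrak g)$ is $s_\mu[F^2]$.*

*Proof.* For even $N$ this follows from Proposition 4.2, since the leading term of the eigenvalue is $s_\mu(l_1^2,\dots,l_r^2)$. Now let $\theta=1$ and let $N$ be arbitrary. The image is found by replacing each $F_q+u+c_q$ by $F_q$ and treating the entries of $F$ as commuting. The diagram rules turn it into a combination of products of the traces $\operatorname{tr}F^{2k}$, with coefficients in $\mathbb C(u)[N]$. These products are linearly independent for large $N$. So the coefficients agree with those of $s_\mu[F^2]$ for all large even $N$, and hence identically. $\square$

Finally, let $V$ be a superspace of superdimension $N$ with an even non-degenerate supersymmetric form, and let $\mathfrak g=\mathfrak{osp}(V)$. Put $\theta=1$ and read $P$, $Q$ and $\operatorname{tr}$ in the graded sense. Let $F\in\operatorname{End}V\otimes\mathfrak g$ be the element acting on $V\otimes V$ as $P-Q$.

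**Corollary 4.5.** *For $\mathfrak g=\mathfrak{osp}(V)$ the formula (1.6) defines a polynomial in $u$ with central coefficients. Its value at $u=N/2-1$ acts on the traceless tensors of type $\nu$ as the scalar (4.3).*

*Proof.* Centrality follows as in Proposition 2.2. The same diagram rules hold, with loop value $N$ [LZ]. So $T_\mu(u)$ acts on the traceless tensors of type $\nu$ by the same polynomial $t(u,N)$. In particular, the coefficients of the principal parts of $T_\mu(u)$ are central elements that kill all traceless tensors.

All tensors over a maximal isotropic subspace $V^+$ are traceless. They contain $\mathfrak g$-highest vectors of all polynomial highest weights of $\mathfrak{gl}(V^+)$, and these weights are Zariski dense. The Harish-Chandra homomorphism is injective [CW, Section 2.2], so the principal parts vanish. $\square$

## §5. Higher Capelli identities

We return to the groups $O_N$ and $Sp_N$. Let $\mathcal{PD}$ be the algebra of differential operators in $\mathcal P$ with polynomial coefficients. The group $GL_N$ acts in $\mathcal P$, with differential $\gamma(E_{ij})=\sum_ax_{ia}\partial_{ja}$.

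Let $\mathcal L$ be the span of all $x_{ia}$ and $\partial_{ia}$. As a $G$-module, $\mathcal L=V\otimes W$ with $\dim W=2M$. The commutator on $\mathcal L$ is the product of the form on $V$ and a form of the opposite symmetry on $W$. Let $G'$ be the isometry group of $W$. It acts by automorphisms of $\mathcal{PD}$ and fixes every element of $\gamma(\mathrm U(\mathfrak g))$; see [H]. We apply $\gamma$ and the projection $\natural:\mathcal{PD}\to\mathcal{PD}^{G'}$ to matrices entry by entry.

Summing over all indices, put

$$
D=\sum E_{j_1i_1}^{\,t}\otimes\dots\otimes E_{j_ni_n}^{\,t}\otimes x_{i_1a_1}\cdots x_{i_na_n}\,\partial_{j_1a_1}\cdots\partial_{j_na_n}.
$$

If $\Lambda$ has shape $\lambda$, then $\operatorname{tr}(DE_\Lambda)=C_\lambda$, as in [N1, Proposition 5.4]. The adjoints do not affect this trace, because $E_\Lambda$ is self-adjoint. If $\lambda$ has more than $M$ rows, then $DE_\Lambda=0$. The next theorem covers all other cases and implies (1.8).

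**Theorem 5.1.** *Let $\Lambda$ be a standard tableau with $n$ boxes and at most $M$ rows. Then $S_\Lambda(u)$ is regular at $u=M$, and*

$$
(DE_\Lambda)^\natural=(-1)^n(M+c_1)\cdots(M+c_n)\cdot\gamma\bigl(S_\Lambda(M)\bigr).
$$

The second identity involves no projection. Let $\operatorname{Sym}:\mathrm S(\mathcal L)\to\mathcal{PD}$ be the complete symmetrization. Let $\bar F$ be the matrix of the symbols in $\mathrm S^2(\mathcal L)$ of the entries of $\gamma(F)$, and put

$$
\Omega_\mu=\operatorname{Sym}\bigl(s_\mu[\bar F^2]\bigr).
$$

Write $\dim(\mu/\nu)$ for the number of standard tableaux of skew shape $\mu/\nu$.

**Theorem 5.2.** *The operators $\Omega_\mu$, where $\mu$ has at most $\min(r,M)$ rows, form a basis of the $G\times G'$-invariants in $\mathcal{PD}$. We have*

$$
\Omega_\mu=\sum_{\nu\subseteq\mu}\frac{\dim(\mu/\nu)}{|\mu/\nu|!}\ \prod_c\frac{(N+2c)(M+c)(2M+2c+\theta)}{4}\cdot\gamma\bigl(T_\nu(M)\bigr),
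$$

*where $c$ runs through the contents of the boxes of $\mu/\nu$.*

We deduce both theorems from Section 3 by means of a twisted trace on $\mathcal{PD}$. From now on $\mathcal R$ carries the action (3.1) with $u=M$. The matrix $Y$ acts on $\mathcal L=V\otimes W$ through the first factor, and linear maps into $\mathcal R$ are extended $\mathcal R$-linearly.

**Proposition 5.3.** *There is a linear map $\tau:\mathcal{PD}\to\mathcal R$ such that $\tau(1)=1$ and, for all $z\in\mathcal L$, $b\in\mathcal{PD}$ and $A\in\mathfrak g$,*

$$
\tau(zb)=\tau\bigl([\,b,(Y-1)z\,]\bigr),\qquad \tau\bigl(b\,\gamma(A)\bigr)=\tau(b)\cdot A. \tag{5.1}
$$

*Proof.* For $g\in GL_N$ of norm less than $1$ put

$$
\tau_g(b)=\det(1-g)^M\operatorname{Tr}_{\mathcal P}(g\,b).
$$

The trace is summed over the homogeneous components of $\mathcal P$. It converges absolutely, and $\tau_g(1)=1$. Cyclicity of the trace gives $\tau_g(zb)=\tau_g(b\,g(z))$, where $g(z)=gzg^{-1}$. Hence $\tau_g\bigl((z-g(z))\,b\bigr)=\tau_g([b,g(z)])$, or

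$$
\tau_g(zb)=\tau_g\bigl([\,b,((1-g)^{-1}-1)(z)\,]\bigr). \tag{5.2}
$$

Let $Y$ be the $N\times N$ matrix $(1-g)^{-1}$. The inverse of $1-g$ on $\mathcal L$ acts by $Y$ on the $x_{ia}$, and by the ordinary transpose of $1-Y$ on the $\partial_{ia}$. By (5.2) and induction on the degree of $b$, the function $\tau_g(b)$ is a polynomial in the entries of $Y$.

The derivative of $\operatorname{Tr}_{\mathcal P}(e^{sA}g\,b)$ at $s=0$ is $\operatorname{Tr}_{\mathcal P}(g\,b\,\gamma(A))$. Therefore

$$
\tau_g(b\,\gamma(A))=\bigl(\delta_A+M\operatorname{tr}(AY)\bigr)\,\tau_g(b).
$$

This equality and (5.2) are polynomial identities in $Y$. Restricting them to the space $Y+Y^t=1$ gives (5.1). $\square$

Put $X=Y-\frac12$. This matrix runs through $\mathfrak g$, and we grade $\mathcal R$ by the degree in $X$.

**Proposition 5.4.** *The map $\tau\circ\operatorname{Sym}$ kills the elements of odd degree and takes $\mathrm S^{2d}(\mathcal L)$ to homogeneous polynomials of degree $d$. The map $\tau$ is $G'$-invariant and is injective on $\mathcal{PD}^{G'}$.*

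*Proof.* By (5.1) we have $\frac12\tau(zb+bz)=\tau([b,Xz])$. If $b=\operatorname{Sym}f$, then $\frac12(zb+bz)=\operatorname{Sym}(zf)$. Induction now gives the Wick formula: $\tau(\operatorname{Sym}(z_1\cdots z_k))$ is the sum, over all pairings of $1,\dots,k$, of the products of $[z_q,Xz_p]$ over the pairs $\{p,q\}$. This proves homogeneity and invariance.

For $f\in\mathrm S^{2d}(\mathcal L)$ the Wick formula identifies $\tau(\operatorname{Sym}f)$, up to a non-zero constant, with the pairing of $f$ and the $d$-th power of the quadratic form $[z,Xz]$. As $X$ runs through $\mathfrak g$, these are all the $G'$-invariant quadratic forms on $\mathcal L$. They generate $\mathrm S(\mathcal L^*)^{G'}$ by the first fundamental theorem [W]. So their $d$-th powers span $\mathrm S^{2d}(\mathcal L^*)^{G'}$. By complete reducibility, an invariant $f$ orthogonal to this space is zero. Since $-1\in G'$, there are no invariants of odd degree, and injectivity follows. $\square$

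*Proof of Theorem 5.1.* We have $c_q\ge1-M$ for all $q$, and $c_p+c_q\ge3-2M$ for $p\ne q$. So no denominator in (1.3) or (1.4) vanishes at $u=M$.

Repeated use of the first equality in (5.1) gives

$$
\tau(x_{i_1a_1}\cdots x_{i_na_n}\,\partial_{j_1b_1}\cdots\partial_{j_nb_n})=\sum_{\sigma\in S_n}\ \prod_p\delta_{a_pb_{\sigma(p)}}\,(Y-1)_{j_{\sigma(p)}i_p}.
$$

Set $b_p=a_p$ and sum over $a_1,\dots,a_n$. This produces the factor $M^{\kappa(\sigma)}$. Since $(Y-1)^t=-Y$, the relations (2.2) give

$$
\tau(DE_\Lambda)=(-1)^nY_1\cdots Y_n\sum_\sigma M^{\kappa(\sigma)}\sigma E_\Lambda=(-1)^n\prod_q(M+c_q)\cdot Y_1\cdots Y_nE_\Lambda.
$$

By the second equality in (5.1) and Theorem 3.1,

$$
\tau\bigl(\gamma(S_\Lambda(M))\bigr)=1\cdot S_\Lambda(M)=Y_1\cdots Y_nE_\Lambda.
$$

Invariance of $\tau$ means that $\tau(b^\natural)=\tau(b)$. So the two sides of the identity have $G'$-invariant entries and the same image under $\tau$. By Proposition 5.4 they are equal. $\square$

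*Proof of Theorem 5.2.* We have $Y^2-Y=X^2-\frac14$. So by Corollary 3.4,

$$
\tau\bigl(\gamma(T_\nu(M))\bigr)=h_\nu(M)\,s_\nu[X^2-\tfrac14]. \tag{5.3}
$$

By Proposition 4.4 the operators $\Omega_\mu$ and $\gamma(T_\mu(M))$ have the same symbol in $\mathrm S^{4m}(\mathcal L)$. By Proposition 5.4, $\tau(\Omega_\mu)$ is then the component of degree $2m$ of (5.3) with $\nu=\mu$:

$$
\tau(\Omega_\mu)=h_\mu(M)\,s_\mu[X^2]. \tag{5.4}
$$

In $k$ variables, the sum of the partial derivatives takes $s_\mu$ to $\sum(k+c)\,s_\nu$. Here $\nu$ is obtained from $\mu$ by removing one box, of content $c$. This is immediate from the determinantal formula for $s_\mu$. Taylor's formula therefore expresses the effect of adding $\frac14$ to all the variables. Written in power sums, the resulting identity is polynomial in $p_0=k$, so it holds also for $p_0=N/2$. It gives

$$
s_\mu[X^2]=\sum_{\nu\subseteq\mu}\frac{\dim(\mu/\nu)}{|\mu/\nu|!}\ \prod_c\frac{N/2+c}{4}\cdot s_\nu[X^2-\tfrac14].
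$$

Multiply by $h_\mu(M)$ and use (5.3), (5.4) and the injectivity of $\tau$. This proves the identity.

The entries of $\bar F$ generate $\mathrm S(\mathcal L)^{G'}$, so $\mathrm S(\mathcal L)^{G\times G'}$ is the image of $\mathrm S(\mathfrak g)^G$. Hence the $\Omega_\mu$ with at most $r$ rows span the invariant operators. The corresponding polynomials $s_\mu[X^2]$ are linearly independent, and $h_\mu(M)=0$ exactly when $\mu$ has more than $M$ rows. The statement about the basis now follows from (5.4) and the injectivity of $\tau$. $\square$

It remains to express $\mathbb T_\mu$ through the generators of the Lie algebra $\mathfrak g'$ of $G'$. For one row or one column, the two centres were compared in [MN, Theorems 4.4 and 5.3]. Let $\gamma'$ be the action of $\mathfrak g'$ in $\mathcal P$ by symmetrized quadratic operators. Let $T'_\mu(u)$ be the polynomial (1.6) for $\mathfrak g'$.

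**Corollary 5.5.** *For all $\mu$, $N$ and $M$ we have $\gamma(\mathbb T_\mu)=\gamma'\bigl(T'_\mu(N/2)\bigr)$.*

*Proof.* The space $\mathcal P$ is a direct sum of irreducible $G\times\mathfrak g'$-modules [H]. Let $l_1,\dots,l_r$ and $l'_1,\dots,l'_M$ be the Harish-Chandra parameters of one of them. By the correspondence of infinitesimal characters [P], they are related as follows, up to order.

- If $r\ge M$, the list of the $l_i^2$ is the list of the $l_i'^{\,2}$ extended by $\varepsilon^2,\dots,(\varepsilon+r-M-1)^2$.
- If $r\le M$, the list of the $l_i'^{\,2}$ is the list of the $l_i^2$ extended by $(\varepsilon+r-M)^2,\dots,(\varepsilon-1)^2$.

In both cases (4.1) turns the eigenvalue (1.2) into

$$
s_\mu\bigl(l_1'^{\,2},\dots,l_M'^{\,2}\mid(\varepsilon+r-M)^2,(\varepsilon+r-M+1)^2,\dots\bigr).
$$

Since $\dim W$ is even, Proposition 4.2 applies to $\mathfrak g'$. It shows that this is the eigenvalue of $T'_\mu(N/2)$. $\square$
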